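\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The upper bound for random matching in 2D]
{A short proof of the sharp upper bound for Euclidean random matching in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benedetto and Caglioti proved that, for $N$ independent points with a positive
Lipschitz density on the unit square, the mean squared $2$-Wasserstein distance
between the empirical measure and the law of the points is at most
$(1+o(1))\log N/(4\pi N)$. Between two independent samples the bound doubles.
Their proof is a reduction to the theorem of Ambrosio, Stra and Trevisan on the
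uniform density.

We give a short direct proof which does not assume the uniform case. It rests
on an explicit Coulomb field and on the computation of a conditional variance.
It needs no subdivision, change of variables, heat kernel or concentration
inequality, and no moment beyond the second. It applies to every measurable
density bounded away from zero and infinity on a bounded connected Lipschitz
domain, where the bounds are multiplied by the area.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Take independent points $x_1,\dots,x_N,y_1,\dots,y_N$ in a bounded domain
$\Lambda\subset\R^2$, with common law $\mu(\de x)=\rho(x)\de x$. The quadratic
cost of matching the two samples is
\[
  C_N=\min_{\tau}\sum_{i=1}^N|x_i-y_{\tau(i)}|^2,
\]
where $\tau$ runs over the permutations of $\{1,\dots,N\}$. For two probability
measures, let $W_2^2(\nu_1,\nu_2)$ be the infimum of
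$\int|x-y|^2J(\de x,\de y)$ over their couplings $J$. Then
$C_N=NW_2^2(X^N,Y^N)$, where
\[
  X^N=\frac1N\sum_{i=1}^N\delta_{x_i},\qquad
  Y^N=\frac1N\sum_{i=1}^N\delta_{y_i}.
\]

For the uniform density on the unit square, Ajtai, Koml\'os and Tusn\'ady
\cite{AKT} showed that $\E[C_N]$ has order $\log N$. Caracciolo, Lucibello,
Parisi and Sicuro \cite{CLPS} predicted the constant by linearizing the
Monge--Amp\`ere equation, and Ambrosio, Stra and Trevisan \cite{AST} proved that
\begin{equation}
  \label{eq:asymptotics}
  \E[C_N]\sim\frac{\log N}{2\pi},\qquad
  \E[W_2^2(X^N,\mu)]\sim\frac{\log N}{4\pi N}.
\end{equation}
Benedetto and Caglioti \cite{BC} conjectured that for smooth positive densities
on regular connected domains the right-hand sides are just multiplied by the
area $|\Lambda|$. Their main theorem \cite[Theorem 1]{BC} gives the two
corresponding upper bounds for positive Lipschitz densities on the unit square.
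Ambrosio, Goldman and Trevisan \cite{AGT} then proved the full conjecture, for
H\"older densities on Lipschitz domains.

Both proofs of the upper bounds cut the domain into small pieces, make the
density constant on each piece by a change of variables, invoke
\eqref{eq:asymptotics}, and correct the masses of the pieces. The constant thus
comes from the uniform case. That case is obtained in \cite{AST} from estimates
on the heat semigroup, the asymptotics of its trace and an $L^4$ bound for the
Riesz transform. The simplified proof of Ambrosio and Glaudo \cite{AG} uses
bounds on the derivatives of the heat kernel and Bernstein's inequality.

\medskip

Here we prove the theorem of \cite{BC} directly, without using
\eqref{eq:asymptotics}. We quote only textbook facts: the Benamou--Brenier
inequality, the Sobolev--Poincar\'e inequality and, for two samples, Brenier's
theorem. The proof uses neither the shape of the square nor the continuity of
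$\rho$, so Theorem \ref{thm:main} is stated without these assumptions. For
$\rho=1$ it gives a new proof of the upper bounds in \eqref{eq:asymptotics}.

Several ingredients are borrowed. The scheme of regularizing the points, solving
a divergence equation and interpolating linearly is that of \cite{AST}, which
builds on \cite{CLPS}. The way we deal with small values of the interpolated
density is due to Peyre \cite{Pey}. That only the Coulomb singularity matters,
and that $\rho$ then cancels, was observed formally in \cite[Section 3]{BC}.
Smearing charges and truncating their fields is customary for Coulomb systems;
see \cite{HL} for its use in connection with $W_2$. The passage from one sample
to two is taken from \cite{AST}, as it is in \cite{BC}. What appears to be new
is the restriction of the Coulomb field to an annulus, which makes it almost
independent of the local density and leaves a remainder that needs only an $L^2$
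bound.

Section \ref{sec:formal} explains the idea and Section \ref{sec:proof} contains
the complete proof.

\medskip

We close with some related results. Bobkov and Ledoux \cite{BL} gave a short
Fourier proof of the theorem of \cite{AKT}, which yields the order but not the
constant. For smooth densities, a recent preprint of Xu \cite{Xu} determines
$\E[C_N]$ up to $o(1)$, by a much finer analysis based on heat smoothing and
subdivision. For the other exponents $p\ge1$, the leading constant on the flat
torus is identified in the preprint \cite{AGGT}.

\section{A formal computation}
\label{sec:formal}

This section is only motivation and is not used in the proof.

A current $j$ with $\nabla\cdot j=X^N-\mu$ displaces a fluid of density $\rho$
by about $j/\rho$, at the cost $\int|j|^2/\rho$. The best current involves the
Green function of $\nabla\cdot(\rho\nabla)$, but for an upper bound any current
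may be tried. Let us ignore the boundary and let a unit mass at $z$ generate the
free Coulomb field $(x-z)/(2\pi|x-z|^2)$, cut off at a distance
$\eps\approx N^{-1/2}$. Then $j(x)$ is a centered average of $N$ independent
vectors, and
\[
  \E|j(x)|^2\approx\frac1N\int_{|x-z|\ge\eps}\frac{\rho(z)\de z}{4\pi^2|x-z|^2}
  \approx\rho(x)\frac{\log N}{4\pi N}.
\]
Dividing by $\rho(x)$ and integrating gives $|\Lambda|\log N/(4\pi N)$.

Two points have to be settled. First, no mass may cross $\partial\Lambda$. We
therefore stop the field of $z$ at the largest disc around $z$ contained in
$\Lambda$, and pay for this with an energy that is bounded on average. Second,
the true denominator is not $\rho(x)$ but a random density, correlated with
$j(x)$. However, if each point is spread over a disc of radius $\eps$, this
density depends only on the points within distance $\eps$ of $x$, while the
truncated field at $x$ is generated only by the other points.

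\section{Estimate from above}
\label{sec:proof}

\begin{theorem}
  \label{thm:main}
  Let $\Lambda\subset\R^2$ be a bounded connected open set with Lipschitz
  boundary, and let $\rho$ be a measurable probability density on $\Lambda$ with
  $0<a\le\rho\le b<\infty$. Then
  \begin{align}
    \limsup_{N\to\infty}\frac{2\pi}{\log N}\,\E[C_N]
    =\limsup_{N\to\infty}\frac{2\pi N}{\log N}\,\E[W_2^2(X^N,Y^N)]
    &\le|\Lambda|,\label{eq:two}\\
    \limsup_{N\to\infty}\frac{4\pi N}{\log N}\,\E[W_2^2(X^N,\mu)]
    &\le|\Lambda|.\label{eq:one}
  \end{align}
\end{theorem}

A strictly positive Lipschitz density on $[0,1]^2$ satisfies the assumptions
with $\Lambda=(0,1)^2$, so this contains \cite[Theorem 1]{BC}.

We write $B(x,t)$ for an open disc, $\|\cdot\|_q$ for the norm of
$L^q(\Lambda)$, $\sigma$ for the uniform probability density on $\Lambda$, and
$c$ for constants depending only on $\Lambda$, $a$ and $b$. Functions and fields
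on $\Lambda$ are extended by zero, and divergences are taken in the sense of
distributions on $\R^2$. This encodes the absence of flux through
$\partial\Lambda$.

We recall two standard inequalities. Let $u,v$ be probability densities on
$\Lambda$ with $\inf_\Lambda v>0$, and let $w\in L^2(\Lambda;\R^2)$ satisfy
$\nabla\cdot w=u-v$. Then $u_s=(1-s)u+sv$ solves the continuity equation with
velocity $w/u_s$, and the Benamou--Brenier inequality (\cite{BB},
\cite[Theorem 8.3.1]{AGS}) bounds the distance by the length of this curve:
\begin{equation}
  \label{eq:BB}
  W_2(u,v)\le\int_0^1\Big(\int_\Lambda\frac{|w|^2}{u_s}\Big)^{1/2}\de s.
\end{equation}
The Sobolev--Poincar\'e inequality \cite[Chapter 8]{LL} holds in the plane for
every finite exponent. We use it in the form
\begin{equation}
  \label{eq:SP}
  \|f-\bar f\|_8\le c\,\|\nabla f\|_2,\qquad
  f\in H^1(\Lambda),\quad\bar f=\int f\sigma.
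\end{equation}

\subsection*{Regularization.}

For $N\ge2$ and $z\in\Lambda$ put
\[
  \eps=\frac{(\log N)^{1/4}}{\sqrt N},\qquad
  d(z)=\operatorname{dist}(z,\partial\Lambda),\qquad
  r(z)=\min\{\eps,d(z)\},
\]
so that $N\eps^2\to\infty$ and $N\eps^2=o(\log N)$. Let $\eta_z$ be the uniform
probability density on $B(z,r(z))$, and from now on let
\[
  u=\int\eta_z\,X^N(\de z),\qquad v=\int\eta_z\,\mu(\de z),\qquad
  u_s=(1-s)u+sv.
\]
No mass has been moved farther than $\eps$, hence
\begin{equation}
  \label{eq:smear}
  W_2(X^N,u)\le\eps,\qquad W_2(\mu,v)\le\eps.
\end{equation}
Since $r$ is $1$-Lipschitz, every $z\in B(x,r(x)/2)$ satisfies
$|x-z|<r(z)<3r(x)/2$, and so $\eta_z(x)\ge4/(9\pi r(x)^2)$. Integrating over
these $z$ gives $v(x)\ge a/9$. Therefore
\begin{equation}
  \label{eq:floor}
  u_s\ge as/9\quad\text{on }\Lambda.
\end{equation}

\subsection*{Construction of the current.}

Define the truncated Coulomb field
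\[
  F_z(x)=\frac{x-z}{2\pi|x-z|^2}\quad\text{if }\eps\le|x-z|<d(z),
  \qquad F_z(x)=0\quad\text{otherwise}.
\]
It carries $\eta_z$ to $\sigma$, up to a remainder bounded uniformly in $\eps$.

\begin{lemma}
  \label{lem:field}
  There are fields $R_z\in L^2(\Lambda;\R^2)$, depending continuously on
  $z\in\Lambda$, such that
  \[
    \nabla\cdot(F_z+R_z)=\eta_z-\sigma,\qquad
    \|R_z\|_2\le c\,d(z)^{-1/4}.
  \]
\end{lemma}

\begin{proof}
Let $\theta_z$ be the uniform probability density on $B(z,d(z))$. For $t>0$, the
divergence of the Lipschitz field
\[
  x\mapsto\frac{x-z}{2\pi\max\{|x-z|,t\}^2},\qquad x\in\R^2,
\]
is the uniform probability density on $B(z,t)$. Subtracting the field with
$t=d(z)$ from the one with $t=r(z)$, we get
\[
  \nabla\cdot(F_z+G_z)=\eta_z-\theta_z,\qquad
  G_z(x)=\frac{x-z}2\,\eta_z(x)-\frac{x-z}2\,\theta_z(x).
\]
Each of the two terms of $G_z$ has $L^2$ norm $1/\sqrt{8\pi}$.

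It remains to carry $\theta_z$ to $\sigma$. By H\"older's inequality and
\eqref{eq:SP}, for $f\in H^1(\Lambda)$,
\[
  \Big|\int f(\theta_z-\sigma)\Big|=\Big|\int(f-\bar f)\,\theta_z\Big|
  \le c\,\|\theta_z\|_{8/7}\|\nabla f\|_2\le c\,d(z)^{-1/4}\|\nabla f\|_2.
\]
The Riesz representation theorem, in the Hilbert space of gradients of $H^1$
functions, gives a field $H_z$ with $\nabla\cdot H_z=\theta_z-\sigma$ and
$\|H_z\|_2\le c\,d(z)^{-1/4}$. It is a bounded linear function of
$\theta_z\in L^{8/7}$, hence continuous in $z$, as is $G_z$. Take $R_z=G_z+H_z$.
\end{proof}

Now set
\[
  j=\int F_z\,(X^N-\mu)(\de z),\qquad h=\int R_z\,(X^N-\mu)(\de z).
\]
The terms $\sigma$ cancel, so $\nabla\cdot(j+h)=u-v$. We apply \eqref{eq:BB} to
$w=j+h$, and use the triangle inequality, \eqref{eq:smear} and \eqref{eq:floor}:
\begin{equation}
  \label{eq:main}
  W_2(X^N,\mu)\le\int_0^1\Big(\int_\Lambda\frac{|j|^2}{u_s}\Big)^{1/2}\de s
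  +\frac6{\sqrt a}\,\|h\|_2+2\eps.
\end{equation}
The field $h$ is the average of $N$ independent centered elements of $L^2$, so
\begin{equation}
  \label{eq:h}
  \E\|h\|_2^2\le\frac1N\int\|R_z\|_2^2\,\mu(\de z)
  \le\frac cN\int_\Lambda d(z)^{-1/2}\de z\le\frac cN.
\end{equation}
The last integral is finite because $|\{z\in\Lambda:d(z)<t\}|\le ct$ in a
Lipschitz domain.

\subsection*{Estimate of the main term.}

For $x\in\Lambda$ and $0<s\le1$ let
\[
  e_N(x,s)=\frac{4\pi N}{\log N}\,\E\Big[\frac{|j(x)|^2}{u_s(x)}\Big].
\]

\begin{lemma}
  \label{lem:energy}
  We have $e_N(x,s)\le c/s$. Moreover, $\limsup_{N\to\infty}e_N(x,s)\le1$ for
  almost every $x$ and every $s$.
\end{lemma}

\begin{proof}
Fix $x$ and put $m=\int F_z(x)\,\mu(\de z)$ and $V=\int|F_z(x)|^2\mu(\de z)$, so
that $|m|^2\le V$. Writing $|x-z|^{-2}=\int_{|x-z|}^\infty2t^{-3}\de t$, we find
\[
  V\le\frac1{4\pi^2}\int_{|x-z|\ge\eps}\frac{\mu(\de z)}{|x-z|^2}
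  \le\frac1{2\pi}\int_\eps^\infty\frac{\mu(B(x,t))}{\pi t^2}\,\frac{\de t}t.
\]
The ratio $\mu(B(x,t))/(\pi t^2)$ is at most $\min\{b,t^{-2}\}$, and
$\log(1/\eps)\sim\frac12\log N$. Hence $V\le c\log N$. Since
$\E|j(x)|^2\le V/N$, the first claim follows from \eqref{eq:floor}.

Now let $x$ be a point at which the ratio tends to $\rho(x)$ as $t\to0$. This is
true of every point if $\rho$ is continuous, and of almost every point in
general. Then
\begin{equation}
  \label{eq:V}
  V\le(\rho(x)+o(1))\,\frac{\log N}{4\pi}.
\end{equation}
Let $n$ be the number of points $x_i$ in $B(x,\eps)$. It is binomial with
parameters $N$ and $p=\mu(B(x,\eps))$, and $p\to0$. Take $N$ so large that
$2\eps<d(x)$. Then $r=\eps$ on $B(x,\eps)$, and
\[
  u(x)=\frac n{N\pi\eps^2},\qquad
  \E[u(x)]=v(x)=\frac p{\pi\eps^2}\to\rho(x),\qquad
  \operatorname{Var}u(x)\le\frac b{N\pi\eps^2}\to0.
\]
So $u_s(x)$ is a function of $n$ and tends to $\rho(x)$ in probability. By
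\eqref{eq:floor} and bounded convergence,
\begin{equation}
  \label{eq:lln}
  \E[1/u_s(x)]\to1/\rho(x).
\end{equation}

The $n$ points in $B(x,\eps)$ have $F_{x_i}(x)=0$. Given $n$, the other $N-n$
points are independent, with law $\mu$ conditioned on the complement of that
disc. For each of them $F_{x_i}(x)$ has mean $m/(1-p)$ and second moment
$V/(1-p)$. Thus, given $n$, the vector $j(x)=\frac1N\sum_iF_{x_i}(x)-m$ has mean
$m(p-n/N)/(1-p)$. Adding its variance and its squared mean, we obtain
\[
  \E\big[\,|j(x)|^2\,\big|\,n\,\big]
  \le\frac V{N(1-p)}+\frac{V\,(p-n/N)^2}{(1-p)^2}.
\]
Divide by $u_s(x)$ and take the expectation, using \eqref{eq:floor} and
$\E[(p-n/N)^2]=p(1-p)/N$ in the second term:
\[
  \E\Big[\frac{|j(x)|^2}{u_s(x)}\Big]
  \le\frac V{N(1-p)}\Big(\E\Big[\frac1{u_s(x)}\Big]+\frac{9p}{as}\Big).
\]
The second claim now follows from \eqref{eq:V}, \eqref{eq:lln} and $p\to0$.
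\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the $L^2$ norm of \eqref{eq:main} with respect to the sample. By
Minkowski's integral inequality, \eqref{eq:h} and $N\eps^2=o(\log N)$,
\[
  \Big(\frac{4\pi N}{\log N}\,\E[W_2^2(X^N,\mu)]\Big)^{1/2}
  \le\int_0^1\Big(\int_\Lambda e_N(x,s)\de x\Big)^{1/2}\de s+o(1).
\]
Since $e_N\le c/s$ and $s^{-1/2}$ is integrable, Fatou's lemma lets us pass the
$\limsup$ inside both integrals. By Lemma \ref{lem:energy} the result is at most
$|\Lambda|^{1/2}$, which proves \eqref{eq:one}.

We deduce \eqref{eq:two} as in \cite{AST}. By Brenier's theorem \cite{Br}, for
each probability measure $\nu$ on $\overline\Lambda$ there is a unique optimal
map from $\mu$ to $\nu$. As an element of $L^2(\mu)$ it depends continuously on
$\nu$ (see \cite[Section 2.1]{AST}), which ensures measurability. Let $x+S(x)$
and $x+T(x)$ be the optimal maps from $\mu$ to $X^N$ and to $Y^N$. Together they
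define a coupling of $X^N$ and $Y^N$, and $S,T$ are independent with the same
law. Hence, with norms in $L^2(\mu)$,
\begin{align*}
  \E[W_2^2(X^N,Y^N)]\le\E\|S-T\|^2&=2\,\E\|S\|^2-2\,\|\E S\|^2\\
  &\le2\,\E[W_2^2(X^N,\mu)],
\end{align*}
and \eqref{eq:two} follows from \eqref{eq:one}.
\end{proof}

\begin{remark}
  The geometry of $\Lambda$ enters only through \eqref{eq:SP} and the
  integrability of $d^{-1/2}$. Connectedness is needed for \eqref{eq:SP}, and
  without it the theorem can fail \cite[Remark 2]{BC}.
\end{remark}

\begin{remark}
  We do not address lower bounds. For H\"older densities both inequalities of
  Theorem \ref{thm:main} are equalities, by \cite{AGT}. The extension to less
  regular densities is listed there as an open question, and Theorem
  \ref{thm:main} supplies the upper bound whenever $\rho$ and $1/\rho$ are
  bounded.
\end{remark}

\end{document}
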